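# Constraint satisfaction parameterized by solution size: a dichotomy for all finite languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be a finite set of relations over a finite domain with a distinguished value 0. The problem $\mathrm{OCSP}(\Gamma)$ asks for a satisfying assignment with exactly $k$ nonzero variables. The problem $\mathrm{CCSP}(\Gamma)$ also prescribes how often each nonzero value is used. Bulatov and Marx classified both problems, parameterized by $k$, for languages closed under substitution of constants. Together with Lin's theorem on Biclique, their work gives a dichotomy between FPT and W[1]-hard for those languages. We remove the hypothesis on constants: for every finite $\Gamma$, each of the two problems is fixed-parameter tractable or W[1]-hard. Both tractability criteria are decidable.

## 1 Introduction

A constraint satisfaction problem (CSP) asks whether variables can be given values so that prescribed tuples of them fall into prescribed relations. Much of the theory concerns the case where the relations come from a fixed finite set $\Gamma$, the *constraint language*. Schaefer [13] showed that every such problem on the Boolean domain is in P or NP-complete. Feder and Vardi [4] conjectured the same for all finite domains, and Bulatov [1] and Zhuk [14] proved it.

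Parameterized complexity [6] distinguishes problems solvable in time $f(k)n^{O(1)}$, called fixed-parameter tractable (FPT), from W[1]-hard problems, which are believed to have no such algorithm. Many of its basic problems, including Vertex Cover, Independent Set and Biclique, are CSPs in which all but $k$ variables must take a default value 0. Marx [11] classified the Boolean problems of this kind by a property called weak separability. His classification was later refined with respect to kernelization [8] and running time [9].

Bulatov and Marx [3] introduced two versions for larger domains. In $\mathrm{OCSP}(\Gamma)$ the number of nonzero variables is prescribed (a *size constraint*). In $\mathrm{CCSP}(\Gamma)$ the number of occurrences of each nonzero value is prescribed (a *cardinality constraint*). They assumed that $\Gamma$ is closed under substitution of constants, and proved that $\mathrm{OCSP}(\Gamma)$ is FPT or W[1]-hard and that $\mathrm{CCSP}(\Gamma)$ is FPT or Biclique-hard. Lin [10] then proved that Biclique is W[1]-hard. To our knowledge, these are the most general classifications available.

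The hypothesis on constants is a real restriction. For the ordinary CSP, constants can be added to a core without changing the complexity [2]. Bulatov and Marx note that they have no analogue of this, and they exhibit tractable languages that become hard when constants are added (Example 6.1).

**Results.** We classify all finite languages.

**Theorem 1.1.** *For every finite constraint language $\Gamma$, $\mathrm{OCSP}(\Gamma)$ is FPT or W[1]-hard.*

**Theorem 1.2.** *For every finite constraint language $\Gamma$, $\mathrm{CCSP}(\Gamma)$ is FPT or W[1]-hard.*

The criteria are given in Theorems 4.2 and 5.1, and can be decided from $\Gamma$. We do not use the classification theorems of [3]. We do use many of their ideas: multivalued morphisms, components, frequent values, packing of minimal assignments, and gadgets made of bags with carefully chosen sizes.

Without constants, a reduction has to simulate them by variables, and an unintended solution may change those variables. We deal with this in three ways. First, we study pairs of maps, one acting on the simulated constants and one on the rest. Second, we show that for cardinality constraints the constants that matter can be forced, one layer at a time (Lemma 5.5). Third, we treat the remaining values by a condition in linear arithmetic, with no constants forced at all. We derive hardness from the failure of this condition by an extremal argument and the gap version of Lin's theorem.

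**Organization.** Section 2 fixes notation. Section 3 develops the tools common to both problems. Sections 4 and 5 treat size and cardinality constraints, each giving the algorithm first and the hardness proofs second. Section 6 contains examples.

## 2 Preliminaries

Fix a finite domain $D\ni 0$ and a finite language $\Gamma$ of maximum arity $r$. Put $D^*=D\setminus\{0\}$. An instance consists of variables and constraints $(\mathbf s,R)$, where $R\in\Gamma$ and $\mathbf s$ is a tuple of variables, with repetitions allowed. A *solution* is a satisfying assignment that also meets the size or cardinality constraint. The parameter $k$ is the required number of nonzero variables.

For an assignment $f$, let $|f|$ be the number of nonzero variables. Let $\#f\in\mathbb N^{D^*}$ count the occurrences of each nonzero value. We say that $f$ is *over* $A\subseteq D^*$ if its nonzero values lie in $A$. Whenever we write $g+p$, the supports of $g$ and $p$ are disjoint and $g+p$ is their union. We call it an *extension* of $g$ and write $g\le g+p$. The assignment $\delta_{v,d}$ gives $d$ to $v$ and 0 to all other variables.

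**Lemma 2.1** ([3, Lemma 2.3]). *For every finite $\Gamma$, the number of minimal satisfying extensions of size at most $k$ of a given assignment is bounded by a computable function of $k$. They can be listed in fpt time.*

### 2.1 Closures

Let $\mathcal G$ be a family of assignments to a set $V$. Its *closure* $\langle\mathcal G\rangle$ consists of all $f$ with the following property. If $R\in\Gamma$, $\mathbf s$ is a tuple of variables and zeros, and $g(\mathbf s)\in R$ for all $g\in\mathcal G$, then $f(\mathbf s)\in R$. This is a form of the usual closure under partial polymorphisms [12]. Three facts are immediate.

- **(F1)** This is a closure operator, and the satisfying assignments of any instance form a closed family.
- **(F2)** If $f\in\langle\mathcal G\rangle$ and $\sigma:V'\to V\cup\{0\}$, then $f\circ\sigma\in\langle g\circ\sigma:g\in\mathcal G\rangle$.
- **(F3)** Membership in $\langle\mathcal G\rangle$ can be checked on each set of at most $r$ variables separately.

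To form the instance *generated* by $\mathcal G$, add $k+1$ *spare* variables on which all members of $\mathcal G$ vanish, and impose every constraint satisfied by all members. An assignment of size at most $k$ vanishes on some spare variable. Hence it is satisfying exactly when it belongs to $\langle\mathcal G\rangle$. For every family below, the restrictions to $r$ variables are easy to list, so the instance can be constructed in polynomial time.

### 2.2 Reductions

In Multicolored Clique we are given a graph properly colored with $t$ colors and ask for a $t$-clique. This problem is W[1]-hard [5]. Throughout, $m=\binom t2$.

**Theorem 2.2** (Lin [10]). *Let $t\equiv5\pmod 6$, and let $G$ have $n$ vertices, where $n$ exceeds a computable threshold depending on $t$. In polynomial time one can construct a bipartite graph with sides $U_1,U_2$ such that:*

- *if $G$ has a $t$-clique, then some $m$ vertices of $U_1$ have at least $n^{6/(t+1)}$ common neighbors;*
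- *otherwise, any $m$ vertices of $U_1$ have at most $(t+1)!$ common neighbors.*

Adding universal vertices adjusts $t$. Adding isolated vertices makes $n^{6/(t+1)}$ exceed any given computable function of $t$.

## 3 Properties of constraints

### 3.1 Morphisms

A *map* $\psi$ on $A\subseteq D^*$ gives each $d\in A$ a nonempty set $\psi(d)\subseteq D$, and always $\psi(0)=\{0\}$. Its *image* is the set of nonzero values it takes. Inclusion of maps is pointwise, and $\phi\psi$ means $\phi$ followed by $\psi$. For $p$ over $A$, let $\psi(p)$ be the set of assignments $p'$ with $p'(v)\in\psi(p(v))$ for all $v$. The map $\rho_A$ fixes $A$ and sends all other values to 0.

**Definition 3.1.** A map $\phi$ is a *morphism* on $K$ if $\phi(g)\subseteq\langle g\rangle$ for all $g$ over $K$. A pair $(\phi,\psi)$ is a *move* on $(K,P)$ if
$$\phi(g)+\psi(p)\subseteq\langle g,\ g+p\rangle$$
for all disjoint $g$ over $K$ and $p$ over $P$. If $(\mathrm{id},\psi)$ is a move on $(K,P)$, then $\psi$ is a *$K$-morphism* on $P$.

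Moves are preserved by taking submaps and by shrinking $K$ or $P$. They can be multiplied coordinatewise when the images of the first lie in the domains of the second. If $\phi$ is a morphism on $K\cup P$, then $(\phi,\phi)$ is a move.

A *pattern* for $y\ne0$ is a map $\mu$ with $\mu(x)=\{0,y\}$ for one value $x$, its *source*, that is single-valued elsewhere. Its *attachment* is the image of the values other than $x$. Any map with $\{0,y\}\subseteq\psi(x)$ contains a pattern for $y$.

### 3.2 Weak separability

The following are relative forms of the two conditions defining weak separability in [11, 3].

**Definition 3.2.** Let $g$ range over the assignments over $K$.

- $\mathrm{Dif}_K(A)$ states that $g+q\in\langle g,g+p,g+p+q\rangle$ for all $p,q$ over $A$.
- $\mathrm{Uni}_K(A,B)$ states that $g+p+q\in\langle g,g+p,g+q\rangle$ for all $p$ over $A$ and $q$ over $B$.

Let $\mathcal A$ be a family of subsets of $K$, and let $g$ be a satisfying assignment over $K$. A *piece* is a minimal nonzero $q$, over a member of $\mathcal A$, such that $g+q$ is satisfying and has size at most $k$. The next lemma adapts [3, Theorem 3.5].

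**Lemma 3.3.** *Suppose that $\mathrm{Dif}_K(A)$ and $\mathrm{Uni}_K(A,B)$ hold for all $A,B\in\mathcal A$.*

1. *If $q$ is over a member of $\mathcal A$ and $g+q$ is satisfying of size at most $k$, then $q$ is a sum of pieces.*
2. *If $q_1,\dots,q_n$ are disjoint pieces, then $g+\sum q_i$ is satisfying. Here $q_n$ may instead be any assignment over a set $B$ with $g+q_n$ satisfying, provided that $\mathrm{Uni}_K(A,B)$ holds for all $A\in\mathcal A$.*
3. *Each variable is nonzero in at most $\gamma(k)$ pieces, for a computable $\gamma$. The vectors $\#(g+\sum q_i)$ of size at most $k$ can be listed in fpt time.*

*Proof.* For (1), remove one piece at a time using Dif. For (2), use induction on $n$, applying Uni with $g+q_1+\dots+q_{n-2}$ in place of $g$.

A piece $q$ with $q(v)=d\neq0$ gives a minimal satisfying extension of $g+\delta_{v,d}$, so Lemma 2.1 bounds and lists the pieces. Keep $k\gamma(k)+1$ pieces for each vector $\#q$, or all of them if there are fewer. In a sum of size at most $k$, a piece that was not kept can be exchanged for a kept one that avoids the other summands. So it suffices to try sums of kept pieces. ∎

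### 3.3 Multivalued morphism gadgets

A *bag* is a set of variables with a common nonzero *intended value*. A *block* over $A$ has one bag for each value of $A$.

Let $G$ be an instance of Multicolored Clique. The color of an edge is the pair of colors of its ends. An edge *conflicts* with a vertex if it has a different end of the same color as that vertex.

A *test* has one block called the *kernel* and one block for each vertex and each edge of $G$. Blocks of the same color have the same values and bag sizes. The test is generated by the assignments that give the intended values to the kernel and to an admissible set of blocks, and 0 elsewhere.

- In an *implication test*, a set is admissible if it contains both ends of each of its edges.
- In a *conflict test*, a set is admissible if it contains no conflicting pair.

The *target* consists of the kernel and one block of each color. Its intended values define the size or cardinality constraint. Thus a $t$-clique always gives a solution. Bag sizes will depend only on $t$, so a test is a parameterized reduction once we show that every solution yields a $t$-clique.

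Given a solution, let $\psi_b(d)$ be the set of values on bag $d$ of block $b$. For the kernel we write $\phi(d)$.

**Lemma 3.4.** *The map $\phi$ is a morphism and each $(\phi,\psi_b)$ is a move. If a spare variable has value $y$, then $(\phi,\ d\mapsto\{0,y\})$ is a move on any second set of values. For $g,p,q$ over the values of the kernel, of $b$ and of $e$, respectively, the set $\phi(g)+\psi_b(p)+\psi_e(q)$ is contained in*

1. *$\langle g,g+p,g+p+q\rangle$, in an implication test where $b$ is an end of $e$;*
2. *$\langle g,g+p,g+q\rangle$, in a conflict test where $b$ conflicts with $e$;*
3. *$\langle g,g+p,g+q,g+p+q\rangle$ in all cases, even if $b=e$ or either is the kernel.*

*Proof.* Send each variable to a variable of the corresponding bag, or to a spare variable, that carries the desired value. Then apply (F2). ∎

Let $\mu$ be a pattern for $y$ with source $x$ and attachment $A\ne\emptyset$. A *pattern test* for $\mu$ is an implication test with vertex blocks over $A$ and edge blocks over $\{y\}$.

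**Lemma 3.5.** *Let $(\alpha,\mu)$ be a move on $(K,P)$, where the image of $\alpha$ consists of kernel values. Consider a solution of a pattern test for $\mu$.*

1. *Let $b$ be an end of $e$. Put $\nu(x)=\{0\}\cup\psi_e(y)$ and $\nu(d)=\psi_b(\mu(d))$ for $d\ne x$. Then $(\alpha\phi,\nu)$ is a move.*
2. *Suppose that $y'\ne0$ occurs on a spare variable, or in a vertex bag together with 0, or on an edge with an end containing 0. Then $(\alpha\phi,\mu')$ is a move for some pattern $\mu'$ for $y'$ whose attachment is smaller than $|A|$.*

*Proof.* For (1), take $g'\in\alpha(g)$ and let $p'$ be the $\mu$-image of the variables of $p$ with values other than $x$. Let $q$ give $y$ to those $x$-variables that are to become nonzero. Then $g'$, $g'+p'$ and $g'+p'+q$ lie in $\langle g,g+p\rangle$, and Lemma 3.4(1) applies.

For (2), the case of a spare variable follows from Lemma 3.4. For an edge, take a submap of $\nu$ that selects 0 from a bag of the end. For a vertex bag $d$, apply $\mu$ with $x\mapsto0$ and then $\psi_b$. Use one preimage of $d$ as the source and send the other preimages to 0. ∎

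The next lemma is a variant of the two-digit numbers of [3].

**Lemma 3.6.** *Let $\Delta\ge6$ and $z_i=\Delta^{2n+1-i}+\Delta^i$ for $1\le i\le n$. Then $z_i>2\sum_{j>i}z_j$. If $J\subseteq\{1,\dots,n\}$ and $\sum_{i\in J}n_iz_i=\sum_{i\in J}z_i$ with $n_i\in\mathbb N$, then every $n_i$ is 1.*

*Proof.* The inequality follows by summing a geometric series. For $i=\min J$, it gives $n_i\le1$, and reduction modulo $\Delta^{i+1}$ gives $n_i\ne0$. Remove $i$ and repeat. ∎

### 3.4 Singletons

Let $H$ be a graph whose vertices are variables outside the support of $g$, each with a *type* $\tau(v)\in D$. Let $I(g,H)$ be generated by the assignments $g+\sum_{v\in W}\delta_{v,\tau(v)}$, where $W$ is a possibly empty clique of $H$. Spare variables count as isolated vertices of type 0. Graph homomorphisms preserve types.

By (F2), a solution for $H$ gives a solution for every supergraph of $H$, and for the subgraph induced by its nonzero vertices. The use of cores in the next proof follows Grohe [7].

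**Lemma 3.7.** *Fix one of the two problems and a set $X\subseteq D^*$. Suppose that for each $Z\ge1$ we can compute an assignment $g_Z$ and a size or cardinality constraint such that $I(g_Z,H)$ has a solution for some $H$ with types in $X$. Then the problem is W[1]-hard, or such graphs $H$ can be chosen with clique number bounded independently of $Z$.*

*Proof.* Call $H$ good if it has at most $k$ vertices and $I(g_Z,H)$ has a solution. Choose a good $H_Z$ that is minimal in the homomorphism preorder, and let $H^\circ$ be its core. Suppose that the clique numbers of these graphs are unbounded.

Given $G$, search for a $Z$ such that $H^\circ$ has a $t$-clique. Replace its $t$ vertices by the color classes of $G$, using the edges of $G$ between these classes and keeping all other adjacencies and types. Call the result $G'$. Let $G''$ arise by replacing each vertex of $G'$ with $k$ nonadjacent copies.

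If $G$ has a $t$-clique, then $H_Z\to G'$. Hence $H_Z$ is a subgraph of $G''$ and $I(g_Z,G'')$ has a solution. Conversely, a solution gives a good $H'$ with $H'\to G'\to H^\circ$. Minimality gives $H^\circ\to H'$. The composition $H^\circ\to G'\to H^\circ$ is an automorphism, so $G$ has a $t$-clique. ∎

**Definition 3.8.** A *profile* on $K$ consists of a map $\phi$ on $K$ and a finite loopless graph. The vertices of this graph are called *classes*, and each has a type in $D$ and a value in $D^*$.

A *blow-up* $H$ replaces each class by any number of nonadjacent copies. The profile is *valid* if, for every $g$ over $K$ and every blow-up $H$, each member of $\phi(g)$, together with the class values on $H$, lies in the closure of the generators of $I(g,H)$.

The profile *realizes* $\pi$ from a vector $\kappa$ supported on $K$ if the following is possible. Each $\kappa(d)$ is split into nonnegative reals among the members of $\phi(d)$, each class gets a nonnegative *mass*, and every nonzero value $y$ receives $\pi(y)$ in total.

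Realization is a transportation problem, so it can be made integral when $\kappa$ and $\pi$ are integral. For fixed $\kappa$, the vectors realized by a profile form a closed polyhedron.

A solution of $I(g,H)$ certifies valid profiles as follows. Let $\phi(d)$ be the set of its values on $g^{-1}(d)$. Suppose that each class is represented by $r$ vertices with its type and value, and that representatives are adjacent only when their classes are. Then the profile is valid by (F2) and (F3).

### 3.5 Frequent instances

Let $g$ be satisfying with $|g|\le k$. A variable $v$ *witnesses* $x$ for $(g,P)$ if some $p$ over $P$ has $p(v)=x$ and makes $g+p$ satisfying of size at most $k$. The pair $(g,P)$ is *$c$-frequent* if each $x\in P$ has at least $c$ witnesses. It *covers* $f$ if $f=g+w$ with $w$ over $P$. Witnesses can be found by applying Lemma 2.1 to $g+\delta_{v,x}$.

**Lemma 3.9.** *Given $S\subseteq D^*$, in time $f(k,c)n^{O(1)}$ we can list $c$-frequent pairs $(g,P)$ with $P\subseteq S$ that together cover all satisfying assignments over $S$ of size at most $k$.*

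*Proof.* We branch as in [3]. Start with $P=S$ and each minimal satisfying extension $g$ of the zero assignment. Suppose that some $x\in P$ has fewer than $c$ witnesses. Branch over the subsets of these witnesses, give them the value $x$, branch over the minimal satisfying extensions, and delete $x$ from $P$.

If $(g,P)$ covers $g+w$, then all $x$-variables of $w$ are witnesses, so one of the new pairs covers it too. The depth is at most $|D|$. ∎

## 4 Classification for size constraints

A single-valued morphism on $D^*$ that never takes the value 0 preserves sizes. Take one with smallest image, pass to an idempotent power, and restrict $\Gamma$ to its image together with 0. This does not change the problem. We may therefore assume that every such morphism is a permutation.

A set $P\subseteq D^*$ is *rigid* if there is no move $(\phi,\mu)$ on $(D^*,P)$ in which $\mu$ is a pattern. A *splitting* of $P$ is a family of single-valued $D^*$-morphisms on $P$, with nonempty images, such that each value of $P$ is nonzero under exactly one of them.

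A nonempty rigid set $A$ is an *atom* if every splitting of $A$ consists of one map $\psi$, and $\psi\psi'=\mathrm{id}_A$ for some $D^*$-morphism $\psi'$.

**Lemma 4.1.** *Every nonempty rigid set has a splitting whose images are atoms.*

*Proof.* Take a splitting with the most maps. Its images are rigid and cannot be split further. Order sets by reachability under single-valued $D^*$-morphisms without zeros. By composing, move each image $A$ into a terminal class of this preorder. For any such morphism $\psi$ on $A$, there is then another from its image onto $A$. Their product permutes $A$, and a power of that product gives the required inverse. ∎

**Theorem 4.2.** *$\mathrm{OCSP}(\Gamma)$ is FPT if both conditions below hold, and W[1]-hard otherwise.*

- **(S1)** *For every nonrigid $P$ there is a move $(\alpha,\mu)$ on $(D^*,P)$ in which $\mu$ is a pattern for some $y$ with empty attachment, and there is a valid profile on $D^*$ with exactly one class, of type $y$ or 0.*
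- **(S2)** *$\mathrm{Dif}_{D^*}(A)$ and $\mathrm{Uni}_{D^*}(A,B)$ hold for all atoms $A,B$.*

By (F3), both conditions are finite checks.

### 4.1 The algorithm

Apply Lemma 3.9 with $c=k$ and $S=D^*$.

Suppose that a listed pair $(g,P)$ has nonrigid $P$. Fix $g'\in\alpha(g)$. Applying the move of (S1) to the witnesses of its source gives $k$ variables $v$ for which $g'+\delta_{v,y}$ is satisfying. The valid profile gives an assignment $g''$ with $|g''|\le k$, and a value $y'\neq0$, such that $g''$ stays satisfying when any number of these variables receive $y'$. So the answer is yes.

Otherwise, use Lemma 3.3 with the family of atoms. Accept if, for some listed $g$, there is a sum of pieces of size $k-|g|$. Such a sum gives a solution. Conversely, let $(g,P)$ cover a solution $g+w$ with $w\ne0$, and take the splitting $(\psi_i)$ of Lemma 4.1. Each $g+\psi_i(w)$ is satisfying, and the supports of the $\psi_i(w)$ partition that of $w$. Each $\psi_i(w)$ is a sum of pieces, so we accept.

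### 4.2 Hardness

In this subsection the kernel has one variable for each value of $D^*$.

**Lemma 4.3.** *If (S1) fails, then $\mathrm{OCSP}(\Gamma)$ is W[1]-hard.*

*Proof.* Let it fail for $P$. Choose a move $(\alpha,\mu)$ on $(D^*,P)$ in which $\mu$ is a pattern, say for $y$, with smallest attachment $A$.

Suppose that $A=\emptyset$. Apply Lemma 3.7 with the kernel as $g_Z$, with $X=\{y\}$, and with size $|D^*|+Z$. Every solution has at least $Z$ nonzero variables outside the kernel. If the clique numbers were bounded, Ramsey's theorem would give, for large $Z$, $r$ nonadjacent such variables with equal type and value. They would certify the profile in (S1). Hence the problem is hard.

If $A\ne\emptyset$, use the pattern test with edge bags of size 1 and vertex bags of size $Z>m+|D|$. Then $k=|D^*|+t|A|Z+m$. By Lemma 3.5(2) and minimality, spare variables are zero, each vertex bag is entirely zero or entirely nonzero, and both ends of each nonzero edge are entirely nonzero. At most $t|A|$ vertex bags are nonzero. So at least $m$ edges are nonzero, and they span at most $t$ vertices. They form a $t$-clique. ∎

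**Lemma 4.4.** *If (S2) fails, then $\mathrm{OCSP}(\Gamma)$ is W[1]-hard.*

*Proof.* If Dif fails for $A$, use an implication test with all vertex and edge blocks over $A$. If Uni fails for $A,B$, use a conflict test with vertices over $A$ and edges over $B$. Give the pairs (color, value) distinct sizes $z_i$ from Lemma 3.6, with $\Delta>|D|+5$.

In a solution, rigidity makes the spare variables zero and each bag entirely zero or entirely nonzero. Counting modulo $\Delta$ shows that the whole kernel is nonzero. Thus $\phi$ is a permutation. After applying a power of it to the solution, we may assume $\phi=\mathrm{id}$.

By Lemma 3.6, exactly one bag is nonzero for each pair (color, value). Single-valued submaps of the nonzero blocks of one color therefore form a splitting of its atom. So each color has exactly one nonzero block, whose selected map has an inverse.

If these blocks do not form a clique, some nonzero edge $e$ has a zero end. In the implication test, Lemma 3.4(1) gives $g+\psi_e(q)\in\langle g,g+p,g+p+q\rangle$. Inverting $\psi_e$ proves Dif, a contradiction.

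In the conflict test, $e$ conflicts with a nonzero vertex $b$. Put $p'=\psi_b(p)$ and $q'=\psi_e(q)$. Then $g+q'$ and $g+p'+q'$ lie in $\langle g,g+p,g+q\rangle$. Invert $\psi_b$, keeping $g+q'$ fixed. Then invert $\psi_e$, keeping $g+p$ fixed. This proves Uni, again a contradiction. ∎

## 5 Classification for cardinality constraints

Fix a nonempty $S\subseteq D^*$, to be thought of as the support of the cardinality constraint. The definitions preceding Theorem 5.1 use only maps and assignments with values in $S\cup\{0\}$.

A set $U\subseteq S$ is a *component* if $\rho_U$ is a morphism on $S$. Components are closed under intersection, so each $X\subseteq S$ lies in a smallest component $[X]$. For a nonempty $P\subseteq S$, put $K_P=[S\setminus P]$.

We say that $P$ *extends* to $P'$, where $P\subsetneq P'\subseteq S$, if for each $y\in P'\setminus P$ there is a single-valued move $(\alpha,\beta)$ on $(K_P,P)$ such that:

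- $y$ is in the image of $\beta$;
- $\alpha$ is the identity on $K_{P'}$;
- all other values of $\alpha$ and $\beta$ lie in $P'\cup\{0\}$.

The set $P$ is *closed* if it extends to no set. In that case every $K_P$-morphism on $P$ has image in $P$, since otherwise we could take $\alpha=\mathrm{id}$.

Let $P$ be closed. Put $K_0=K_P$ and $F_{-1}=P$, and define
$$F_j=\{y:\text{some pattern for }y\text{ is a }K_j\text{-morphism on }P\},\qquad K_{j+1}=[K_j\cup(P\setminus F_j)].$$
The sets $K_j$ increase and the sets $F_j$ decrease. Let $h$ be least with $K_{h+1}=K_h$, and write $C=K_h$ and $F=F_h$. We say that $x$ *produces* $y$ over $K_j$ if the pattern for $y$ with source $x$ and empty attachment is a $K_j$-morphism on $P$.

The values in $P\setminus F$ are *regular*. The *atom* generated by a regular value $a$ is the smallest set $A\subseteq P$ containing $a$ for which $\rho_A$ is a $C$-morphism on $P$. This replaces the meaning of "atom" in Section 4. Since $C\cap P$ is such a set, atoms lie in $C$.

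Let $Q$ be the union of the atoms. A value of $P$ is *remote* if no $C$-morphism on $P$ maps a value of $Q$ to it. Remote values lie outside $Q$, hence in $F$.

**Theorem 5.1.** *$\mathrm{CCSP}(\Gamma)$ is FPT if (C1)–(C3) hold for every $S$ and every closed $P\subseteq S$, and (C4) holds. Otherwise it is W[1]-hard.*

- **(C1)** *For every $j\le h$, each value of $F_j$ is produced over $K_j$.*
- **(C2)** *$\mathrm{Dif}_C(A)$ and $\mathrm{Uni}_C(A,B)$ hold for all atoms $A,B$.*
- **(C3)** *$\mathrm{Uni}_C(A,\{x\})$ holds for every atom $A$ and remote value $x$.*
- **(C4)** *For all $\kappa,\lambda\in\mathbb N^{D^*}$, some valid edgeless profile on the support of $\kappa$, with types in $\operatorname{supp}\lambda\cup\{0\}$, realizes $\kappa+\lambda$ from $\kappa$.*

Conditions (C1)–(C3) are finite checks. In (C4) we need at most one class for each type and value, and by scaling we may let $\kappa,\lambda$ be rational. Thus (C4) is a first-order sentence over $(\mathbb Q,+,<)$, which is decidable.

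**Lemma 5.2.** *If $\mathrm{Dif}_C$ holds for all atoms, then distinct atoms are disjoint.*

*Proof.* Let $a$ generate $A$, and let $B$ be an atom. The map $\rho_{A\cap B}$ is a $C$-morphism. By $\mathrm{Dif}_C(A)$, so is $\rho_{A\setminus B}$. One of these sets contains $a$, so either $A\subseteq B$ or $A\cap B=\emptyset$. The claim follows by symmetry. ∎

### 5.1 The algorithm

Let $\pi\ne0$ be the cardinality constraint and $S$ its support. Put $c=k^2\gamma(k)+2k$.

**Lemma 5.3.** *If a $c$-frequent pair $(g,P)$ with $P\ne\emptyset$ covers a solution, then so does a $c$-frequent pair $(g',P')$ in which $g'\le g$, the set $P'$ is closed, and $g'$ is over $K_{P'}$.*

*Proof.* Replace $g$ by $\rho_{K_P}(g)$. The removed values lie in $P$, so frequency and covering are preserved.

If $P$ extends to $P'$, pass to $(\rho_{K_{P'}}(g),P')$. Again the removed values lie in $P'$, and the old witnesses remain witnesses. For $y\in P'\setminus P$, take its move $(\alpha,\beta)$ and an $x$ with $\beta(x)=y$. Applying the move turns each witness of $x$ into a witness of $y$. Repeat until the set is closed. ∎

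**Lemma 5.4.** *Assume (C1)–(C4). Let $(g,P)$ be $c$-frequent, with $P$ closed and $g$ over $K_P$. Let $u$ be the sum of $g$ and disjoint pieces over atoms. If $\pi-\#u$ is nonnegative and supported on $F$, then the instance has a solution.*

*Proof.* By Lemma 3.3, $u$ is satisfying, and it is over $C$. We claim that for each $y\in F$ there are $k$ variables $v$ with $u+\delta_{v,y}$ satisfying.

Let $z$ produce $y$ over $C$. If $z$ is not remote, composition shows that a value of $Q$ produces $y$. So we may assume that $z$ lies in an atom $A$ or is remote.

Suppose that $z\in A$. Applying $\rho_A$ and Lemma 3.3(1) to the witnesses of $z$ gives $c$ variables $v$, each having value $z$ in some piece. The pieces that meet $u$ cover at most $k^2\gamma(k)$ variables. For each remaining $v$, adding its piece to $u$ gives a satisfying assignment. Since $z$ produces $y$, the assignment $u+\delta_{v,y}$ is satisfying.

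Suppose that $z$ is remote. Then $z\in F$, so $z$ is itself produced by a value of $P$. The witnesses of that value give $c$ variables $v$ with $g+\delta_{v,z}$ satisfying. If $u(v)=0$, then (C3) and Lemma 3.3(2) make $u+\delta_{v,z}$ satisfying, and hence also $u+\delta_{v,y}$. This proves the claim.

Apply (C4) to $\kappa=\#u$ and $\lambda=\pi-\#u$, assuming $\lambda\ne0$, and take an integral realization. Its masses sum to at most $k$. By the claim, we can choose distinct variables for them, with $u+\delta_{v,x}$ satisfying for each variable $v$ used in a class of type $x$. For type 0, any variable outside $u$ will do. Validity and (F1) give a solution. ∎

The algorithm runs Lemma 3.9 and accepts if some listed $g$ has $\#g=\pi$. Otherwise it tries all $g'\le g$ and all closed sets $P'$, and uses Lemma 3.3(3) to check the hypotheses of Lemma 5.4. Every acceptance is correct.

Conversely, a solution not found in the first step is $g'+w$ for a pair as in Lemma 5.3. For each atom $A$, the assignment $g'+\rho_A(w)$ is satisfying, so $\rho_A(w)$ is a sum of pieces. The atoms are disjoint and contain all regular values. Hence $u=g'+\sum_A\rho_A(w)$ meets the hypotheses of Lemma 5.4.

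### 5.2 Hardness

Fix $S$, a closed $P$, and $l\le h$ such that (C1) holds for all $j<l$. The *level* of $d\in P$ is the least $j\le l$ with $d\notin F_j$, or $l+1$ if there is none. A vertex or edge bag has the level of its intended value.

We consider two kinds of tests. In the first, each vertex and edge block is over the image of a single-valued $K_l$-morphism on $P$. The second kind are pattern tests for patterns that are $K_l$-morphisms on $P$. In both kinds the kernel is over $S$. The following lemma is proved in Section 5.2.4.

**Lemma 5.5.** *Given base sizes for the vertex and edge bags, we can compute kernel bag sizes and integers $\Lambda_0,\dots,\Lambda_l$, with $\Lambda_{l+1}=1$, having the following properties. Multiply the base size of each bag of level $j$ by $\Lambda_j$.*

*The kernel bags outside $K_l$ have size 1. For $j\le l$, the number $\Lambda_j$ is a multiple of $\Lambda_{j+1}$ and exceeds $|S|$ plus the total size of the target's vertex and edge bags of levels above $j$. Every solution satisfies the following for each $j\le l$.*

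- **(P0)** *The values of $S\setminus P$ fill the kernel bags of $S\setminus P$ and occur nowhere else.*
- **(P1)** *$\phi(K_j)\subseteq K_j$, and $\phi^n$ contains the identity on $K_j$ for all large $n$.*
- **(P2)** *If $(\phi,\mu)$ is a move on $(K_j,P)$ and $\mu$ is a pattern for $y$, then some pattern for $y$, with attachment contained in that of $\mu$, is a $K_j$-morphism on $P$.*
- **(P3)** *A nonzero value that occurs on a spare variable, or shares a bag with 0, lies in $F_j$. If the intended value of a bag is produced over $K_j$, then so is every nonzero value in it.*

We call the kernel bags outside $K_l$ *unit bags*. We shall often use the following subtraction. If some target bags with intended values in $W$ are filled with values of $W$, then the other occurrences of $W$ number exactly the size of the remaining target bags with intended values in $W$.

**Lemma 5.6.** *Suppose that (P0), (P3) and (C1) hold at $j$, and that the kernel bags of a set $U\supseteq K_0$ contain no 0. Call any other bag* active *if it contains a value of $P\setminus F_j$. Let $n$ and $\varepsilon$ be the total sizes of the other target bags with intended values in $P\setminus F_j$ and in $F_j$, respectively.*

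*Then active bags contain no 0 and have intended values in $P\setminus F_j$. Their total size lies between $n$ and $n+\varepsilon$.*

*Proof.* The first statement is (P3). The kernel bags of $U\cap F_j$ are filled with values of $F_j$, so at most $\varepsilon$ other variables have such values. The active bags and the kernel bags of $U\cap(P\setminus F_j)$ contain all occurrences of $P\setminus F_j$, and otherwise only values of $F_j$. ∎

The next lemma isolates an argument about rapidly growing bag sizes from [3, Section 5]. We view a map as a directed graph and write $s(Y)=\sum_{d\in Y}s(d)$.

**Lemma 5.7.** *Let $\chi$ map $X$ into $X\cup\{0\}$, and let $s$ be a positive weight on $X$. Suppose that 0 is not reachable from $d$. Let $W$ be the set reachable from $d$, and let $W_1$ be the strong component of $d$. Assume that $s(Y)\le s(\chi(Y))+\varepsilon$ for all $Y\subseteq W$, and that some $d^*\in W_1$ has $s(d^*)>s(W_1\setminus\{d^*\})+\varepsilon$. Then $d\in\chi^n(d)$ for all large $n$.*

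*Proof.* If $d^*\notin\chi(d^*)$, then $Y=(W\setminus W_1)\cup\{d^*\}$ has $\chi(Y)\subseteq W\setminus\{d^*\}$, contradicting the two inequalities. So $d$ lies on a closed walk through a loop. ∎

If the lemma applies to every such $d$, then all large powers of $\chi$ contain $\rho_{X'}$, where $X'$ is the set of values from which 0 is not reachable.

#### 5.2.1 Values that are not produced

**Lemma 5.8.** *If (C1) fails, then $\mathrm{CCSP}(\Gamma)$ is W[1]-hard.*

*Proof.* Let $l$ be the first index at which it fails. Call a value of $P$ *good* if it is produced over $K_l$, and *bad* otherwise. Among the patterns for bad values that are $K_l$-morphisms, choose one with smallest attachment. This attachment is nonempty.

Use its pattern test. Edge bags have size $Z_0=|S|+1$. Vertex bags have base size $Z_1>mZ_0+|S|$ for good values and $Z_2>mZ_0+2|S|+t|S|Z_1$ for bad values. Apply Lemma 5.5. Edge bags and good bags have level $l+1$ and are not scaled.

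Consider a solution. By Lemma 3.5(2), (P2) and minimality, a bad value neither occurs on a spare variable nor shares a vertex bag with 0. If it occurs on an edge, both ends are entirely nonzero. By (P3), it occurs only in bags with bad intended values.

The good kernel bags of $K_l$ are filled with good values, so at most $t|S|Z_1+|S|$ other variables have good values. Let $e$ be the number of edge variables with bad values. Counting bad values, and cancelling the kernel bags of $K_l$, gives
$$e+u-\eta\equiv mZ_0+u_0\pmod{Z_2}.$$
Here $0\le u,u_0\le|S|$ account for the unit bags. The term $0\le\eta\le t|S|Z_1+|S|$ accounts for good values in the bags counted.

If $e\le(m-1)Z_0$, then $mZ_0+u_0-e-u+\eta$ lies strictly between 0 and $Z_2$, which is impossible. So at least $m$ edges contain bad values.

The kernel bags of $K_l$ are entirely nonzero, and a vertex block has more than $mZ_0+|S|$ variables. The total size therefore allows at most $t$ entirely nonzero vertices. Thus these edges form a $t$-clique. ∎

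#### 5.2.2 Regular values

Assume (C1), and take $l=h$. If Dif fails for an atom $A$, use an implication test with all vertex and edge blocks over $A$. Otherwise, suppose that $\mathrm{Uni}_C(A,B)$ fails, where $B$ is an atom or $B=\{x\}$ with $x$ remote. Use a conflict test with vertices over $A$ and edges over $B$. By Lemma 5.2, the sets $A$ and $B$ are equal or disjoint. Each is the image of a single-valued $C$-morphism; for $\{x\}$ this follows from (C1).

Call a color *atomic* if its blocks are over an atom, and fix a generator of each atom. Order the colors with vertex colors first. List the bags of the atomic colors in this order, with the generator first within each color. Give them base sizes $z_1>z_2>\cdots$ from Lemma 3.6, with $\Delta>|S|+5$. Edge bags over $\{x\}$ have size $Z_0=|S|+1$. Now apply Lemma 5.5.

**Lemma 5.9.** *In any solution we can choose one block $b$ of each atomic color with the following properties. If $A$ is its atom, then $\phi(A)\subseteq A$ and $\psi_b(A)\subseteq A$. Moreover, some product containing $\mathrm{id}_A$ begins with $\psi_b$ and has as factors only $\phi$ and maps of chosen blocks over $A$.*

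We call such a product a *recovery word* for $b$.

*Proof.* *Choosing the blocks.* Fix $j\le h$ and apply Lemma 5.6 with $U=C$. All sizes involved are multiples of $\Lambda_j>\varepsilon$. So the active bags have exactly the total size of the target's vertex and edge bags of level at most $j$.

If $j\ge1$, the active bags of level $j$ are filled with values of $F_{j-1}$, so their total size is below $\Lambda_{j-1}$. Reduction modulo $\Lambda_{j-1}$ shows that their total equals that of the target at level $j$. For $j=0$ this equality is immediate. By Lemma 3.6, each color and value of level $j$ has exactly one active bag. In each atomic color, choose the block whose generator bag is active at the generator's level.

*Maps on an atom.* Let $a$ generate $A$. Call a map $\chi$ from $A$ to $A\cup\{0\}$ *realizable* if $(\phi^i,\chi)$ is a move on $(C,A)$ for some $i\ge1$. Realizable maps are closed under products. By (P1), their large powers are $C$-morphisms. We claim:

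> $(*)$ If $\chi$ is realizable and all its large powers contain $\rho_{A'}$, where $a\in A'\subseteq A$, then $A'=A$ and $\chi$ never takes the value 0.

Minimality of $A$ gives $A'=A$. Hence $\chi^{n+1}\supseteq\mathrm{id}_A\cup\chi$ for large $n$. If $0\in\chi(d)$, this contradicts minimality when $d\ne a$, and regularity when $d=a$. This proves $(*)$. Applying it to $\phi^n\rho_A$ for large $n$ gives $\phi(A)\subseteq A$.

*Induction on colors.* Suppose that the lemma holds for the earlier colors. Let $b$ be the next chosen block, over $A$. Let $\Theta$ be the reflexive transitive closure, on $A$, of $\phi$ and the maps of the earlier chosen blocks over $A$.

Each of these maps is contained in a product of them that contains the identity. For $\phi$ this follows from (P1), and for the blocks we verify it below. So $\Theta$ is itself such a product. Being idempotent, it is a $C$-morphism. Put $\chi=\psi_b\rho_A\Theta$, which is realizable.

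We first show that $a\in\chi(a)$. Let $a$ have level $j$, and put
$$Y=\{d\in A:a\in\Theta(d)\},\qquad W=F_{j-1}\setminus Y.$$
A kernel bag $d\in C\setminus A$ contains no value of $Y$. Otherwise $d\in P$ by (P0), and $\rho_C\phi^n\rho_A\Theta$ would send $d$ to both 0 and $a$, contradicting regularity.

It follows, using (P3), that the kernel bags of $C$ and the earlier chosen bags with intended values in $W$ are filled with values of $W$. The remaining target bags with values in $W$ have levels at least $j$ and are listed after the generator bag of $b$, or are unit bags or edge bags over $\{x\}$. Together they are smaller than this generator bag. That bag contains no 0 and only values of $F_{j-1}$, so it contains a value of $Y$. Thus $a\in\chi(a)$.

Next, suppose that 0 is not reachable from $d\in A$ under $\chi$, and let $d$ have level $j$. By (P3), all values reachable from $d$ have level at least $j$, and its strong component has level $j$. Let $s$ give the bag sizes of $b$.

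For a set $Y'$ of reachable values, the bags of $b$ in $Y'$ are filled with values of $\chi(Y')$. This set is closed under $\Theta$. Subtracting the kernel and the earlier chosen blocks gives
$$s(Y')\le s(\chi(Y'))+\varepsilon,$$
where $\varepsilon$ is the target size of the later colors' bags with values in $A$ and levels at least $j$. By Lemma 3.6 and the choice of $\Lambda_j$, the largest bag in the strong component meets the other hypothesis of Lemma 5.7.

Hence all large powers of $\chi$ contain $\rho_{A'}$ for some $A'\ni a$. By $(*)$, we have $\psi_b(A)\subseteq A$ and $(\psi_b\Theta)^n\supseteq\mathrm{id}_A$ for all large $n$. This is a recovery word. Also $(\psi_b\Theta)^{n+1}\supseteq\mathrm{id}_A\cup\psi_b$, as the induction requires. ∎

**Lemma 5.10.** *If (C1) holds and (C2) or (C3) fails, then $\mathrm{CCSP}(\Gamma)$ is W[1]-hard.*

*Proof.* Suppose that the test has a solution but $G$ has no $t$-clique. Recovery words can be repeated, so we may take them long enough that the corresponding power of $\phi$ contains $\mathrm{id}_C$.

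*The implication test.* Some chosen edge $e$ has an unchosen end. The chosen blocks and the kernel bags of $C$ are entirely nonzero, leaving at most $|S|$ further nonzero variables. So each bag of this end contains 0. Lemma 3.4(1) gives
$$\phi(g)+\psi_e(q)\subseteq\langle g,g+p,g+p+q\rangle.$$
For each further factor $\chi$ of a recovery word for $e$, apply the move $(\phi,\chi)$. We obtain $g+q$, proving $\mathrm{Dif}_C(A)$, a contradiction.

*The conflict test.* We first find a chosen vertex $b$ and a conflicting edge $e$ with recovery words of a common large length. If $B$ is an atom, the chosen blocks supply such a pair, since they do not form a clique.

Suppose that $B=\{x\}$. Let $Y$ consist of $x$ and the values of $C$ from which $x$ is reachable under $\phi$. If $x\notin C$, then $Y=\{x\}$.

No vertex block or spare variable contains a value of $Y$. Otherwise we would have a move $(\phi,\nu)$ on $(C,A)$ taking a value of $A$ into $Y$. Precede it by the move $(\phi^n,\rho_A)$, which exists by (P1). If $x\in C$, follow it by a large power of $\phi$. The result is a $C$-morphism taking a value of $A$ to $x$, although $x$ is remote.

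The kernel bags of $C\setminus Y$ contain no value of $Y$ either. So at least $mZ_0-|S|$ edge variables, and therefore at least $m$ edges, contain such values. One of these edges, $e$, has an unchosen end and so conflicts with a chosen vertex $b$. It has recovery words of every large length: a power of $\psi_e$ if $x\notin C$, and $\psi_e$ followed by a power of $\phi$ if $x\in C$.

Now put $\mathcal S=\langle g,g+p,g+q\rangle$. Apply the two words in parallel to $p$ and $q$, applying $\phi$ to $g$ at each step. After each step, the four current assignments $g'$, $g'+p'$, $g'+q'$ and $g'+p'+q'$ lie in $\mathcal S$. For the last of them, this follows from Lemma 3.4(2) at the first step and from Lemma 3.4(3) afterwards. Choosing values along the recovery words ends at $g+p+q$. This proves $\mathrm{Uni}_C(A,B)$, a contradiction. ∎

#### 5.2.3 Singletons

**Lemma 5.11.** *If (C4) fails, then $\mathrm{CCSP}(\Gamma)$ is W[1]-hard.*

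*Proof.* Let it fail for $\kappa,\lambda$, and put $\pi=\kappa+\lambda$. All profiles below have types in $\operatorname{supp}\lambda\cup\{0\}$, and all realizations start from $\kappa$. Let $g_Z$ have $\#g_Z=Z\kappa$, and use the constraint $Z\pi$. A suitable complete graph gives a solution. By Lemma 3.7, we may assume that there are solutions for all $Z$ on graphs of bounded clique number.

*A valid profile.* Sort the nonzero vertices of such a solution by type and value, and discard groups smaller than a suitable constant. By Ramsey's theorem, the other groups have independent $r$-subsets such that any two of these are completely joined or not joined at all. They certify a valid profile realizing a vector within $O(1/Z)$ of $\pi$. Only finitely many profiles arise, and each realizes a closed set. So one of them realizes $\pi$.

Call a typed graph *sufficient* if the graph of some valid profile realizing $\pi$ maps homomorphically to it. Start with the graph just found, add an isolated vertex of type 0, and delete edges one at a time. An edgeless graph is not sufficient. We therefore obtain a sufficient $T$ and an edge $ab$ such that $T-ab$ is not sufficient.

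*An extremal realization.* A *standard profile* uses some of the classes
$$(c,y)\quad(c\in V(T)\setminus\{a\}),\qquad (a,y,J)\quad(J\subseteq D^*).$$
Each has the type of its first coordinate and the value $y$. Adjacency is as in $T$, except that $(a,y,J)$ is adjacent to $(b,y')$ only when $y'\in J$.

Some valid standard profile realizes $\pi$. Indeed, we can keep one class for each vertex of $T$ and value, take $J=D^*$, and add edges, all of which preserves validity.

For a realization with masses $\xi$, define its *load* as
$$\max_{y'}\ \sum_{y,\ J\ni y'}\xi(a,y,J).$$
Minimize the load over all realizations of $\pi$ by valid standard profiles. This amounts to finitely many linear programs, so the minimum $\sigma$ is attained by a rational realization, which we fix. We have $\sigma>0$, since otherwise $T-ab$ would be sufficient.

For each $m$, the vectors realized by valid standard profiles with load at most $(1-1/m)\sigma$ form a finite union of polyhedra that misses $\pi$. We can compute a lower bound $\varepsilon_m>0$ on its distance from $\pi$.

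*The reduction.* Take the bipartite graph of Theorem 2.2. Choose $Z$ large in terms of $t$, and divisible by $m$ times the denominators of the fixed realization. Arrange that in the positive case there are at least $k=Z\sum_y\pi(y)$ common neighbors. Build $H$ from the following vertices.

- Each $c\neq a,b$ of nonzero type gets $k$ vertices. The spare variables serve for type 0.
- The vertex $b$ gets a copy of $U_2$ for each $y'\in D^*$.
- Each class $(a,y,J)$ gets $Z\xi(a,y,J)/m$ vertices *over* each $v\in U_1$.

Types and adjacency are as in $T$, with one exception. A vertex of $(a,y,J)$ over $v$ is adjacent to $w$ in the copy $y'$ exactly when $y'\in J$ and $vw$ is an edge of the bipartite graph. We output $I(g_Z,H)$ with constraint $Z\pi$.

In the positive case, $H$ contains the blow-up of the fixed profile with $Z\xi$ copies of each class. So there is a solution.

Suppose that there is a solution in the negative case. Call a value $y$ *spread* if the $a$-vertices with that value lie over at least $|D|m+r$ vertices of $U_1$. Form $U_0\subseteq U_1$ by taking that many of these vertices for each spread value, and all of them for each other value.

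For each $y'$, group the $b$-vertices with value $y'$ by their copy of $U_2$ and their neighborhood in $U_0$. If a group has more than $\max\{r,(t+1)!\}$ members, select one such group to represent $(b,y')$, and give that class the mass of all $b$-vertices with value $y'$. Otherwise discard these vertices. Each selected group has at most $m-1$ neighbors in $U_0$.

For a spread value $y$, there are consequently $r$ $a$-vertices with value $y$ that are adjacent to no selected group. They represent $(a,y,\emptyset)$, which gets the mass of all $a$-vertices with value $y$. Sort the other nonzero $a$-vertices into classes $(a,y,J)$ by their adjacency to the selected groups. Sort all remaining nonzero vertices into classes $(c,y)$. Discard classes with fewer than $r$ members.

The resulting standard profile is valid. Each selected group lies in one copy of $U_2$ and has at most $m-1$ neighbors in $U_0$. Hence, after division by $Z$, the load is at most $(1-1/m)\sigma$. The number of discarded vertices is bounded by a computable function of $t$, independently of $Z$. For large enough $Z$, the realized vector is therefore closer than $\varepsilon_m$ to $\pi$, a contradiction. ∎

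#### 5.2.4 Proof of Lemma 5.5

**The sizes.** For $j<l$, split $K_{j+1}\setminus K_j$ into
$$N_j=P\setminus(F_j\cup K_j),\qquad E_j=(K_{j+1}\setminus K_j)\cap F_j.$$
The values of $N_j$ have level $j$, and all values outside $K_{j+1}$ lie in $F_j$.

The unit bags and the bags of level $l+1$ are already fixed. Choose the other numbers in the following order. Choosing $\Lambda_j$ also fixes the bags of level $j$.

1. Choose $\Lambda_l$.
2. For $j=l-1,\dots,0$, choose the kernel bags of $E_j$, then a number $\tau_j$, then $\Lambda_j$, then the kernel bags of $N_j$.
3. Choose the kernel bags of $K_0\setminus P$, and finally those of $K_0\cap P$.

Each new number exceeds $(4|S|M)^3$, where $M$ is the sum of $|S|$, the numbers $\tau_j$, and the target bag sizes fixed so far. Each $\Lambda_j$ is a multiple of $\Lambda_{j+1}$. The bags of $N_j$ have sizes congruent to $\tau_j$ modulo $\Lambda_j$. Write $s(d)$ for the size of kernel bag $d$.

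Fix a solution. Every value of $S$ occurs in it, and $\phi$ is a morphism on $S$.

Each vertex or edge block $b$ gives a move $(\phi,\nu)$ on $(K_l,P)$ such that the values of each bag of $b$ lie in some $\nu(x)$. Indeed, precede $\psi_b$ by the morphism whose image is its set of values. For an edge of a pattern test, use Lemma 3.5(1) with either end. The image of $\nu$ consists of values on $b$, and on that end if one was used. A nonzero spare variable similarly gives a move by Lemma 3.4. We call all these *local moves*.

**Step 1: (P0), and recurrence on $K_0$.** Put $\phi_0(d)=\phi(d)\cap(K_0\cup\{0\})$ for $d\in K_0$. Let $\varepsilon$ be the size of the target outside the kernel bags of $K_0$. Values outside $K_0$ occur at most $\varepsilon$ times, and a set $Y\subseteq K_0$ occurs at most $s(Y)+\varepsilon$ times. Thus $\phi_0$ is a map, and Lemma 5.7 applies with $2\varepsilon$. All large powers of $\phi_0$ contain $\rho_{K'}$, where $K'$ consists of the values from which $\phi_0$ cannot reach 0. In particular, $K'$ is a component.

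Let $P'$ be the smallest set that contains $P$, contains the nonzero values outside the kernel, and is closed under the nonzero values of $\phi$. Values of $S\setminus P'$ can occur only on the kernel bags of $S\setminus P'$. By counting, they fill these bags. Hence $S\setminus P'\subseteq K'$, and so $K_{P'}\subseteq K'$. We shall prove that $P'=P$.

First, we claim that each $y\in K_0\cap P$ is in the image of $\nu$ for some move $(\phi,\nu)$ on $(K_0,P)$ whose second image lies in $P$.

Suppose that $y\in\phi(x)$ for some $x\in K_0\cap P$. Every kernel bag of $K_0\cap P$ is too large to be filled with values of $S\setminus P$. So a submap of $\rho_{K_0}\phi$ will do.

Otherwise, let $M$ be the sum just before the bags of $K_0\cap P$ were chosen. At most $M$ vertex or edge blocks contain a value of $S\setminus P$, and at most $M^2$ edges have two such ends. These blocks and the kernel bags outside $K_0\cap P$ contain at most $M+M^2+M^3<s(y)$ variables. So $y$ also occurs elsewhere, and a local move proves the claim.

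Now take disjoint $g$ and $p$, with one variable for each value of $K_0$ and of $P$, respectively. By (F2), the members of $\mathcal S=\langle g,g+p\rangle$ on these variables are exactly the single-valued moves on $(K_0,P)$.

A *state* is a pair $u,u+w\in\mathcal S$, where $u$ is over $K_0$, and $w$ is over $P$ and vanishes on the variables of $g$. It *carries* the nonzero values of $w$. The initial state $g,g+p$ carries all of $P$.

A *step* applies a local move or a move from the claim to a state, or applies $\phi$ to a member of $\mathcal S$. On the variables of $g$, we follow $\phi_0$ in any prescribed way. Throughout, the variables of $p$ keep values in $P'\cup\{0\}$.

For every $y\in P'$ there is an $x\in P$ such that, from any state carrying $x$, a fixed positive number of steps puts $y$ on a variable of $p$. If $y\in P$, we can moreover end in a state carrying $y$. There are two cases.

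- If $y\in K_0\cap P$, use the claim, following $\phi_0$ on all of $u$.
- Otherwise, $y$ occurs outside the kernel or in a kernel bag of $P'$. By the definition of $P'$, it is reached from a value of $P$ by at most one local move followed by applications of $\phi$, with at least one step in total. If $y\in P\setminus K_0$, split the resulting assignment into its $\rho_{K_0}$-image and the remainder. This is a state carrying $y$.

Chaining these sequences backwards from $y\in P'\setminus P$, we reach $y$ from the initial state in arbitrarily many steps. On the variables of $g$, choose walks of that length realizing $\rho_{K'}$. We obtain a single-valued move $(\rho_{K'},\beta)$ whose second image contains $y$ and lies in $P'$. Since $K_{P'}\subseteq K'$ and $K_0\setminus K_{P'}\subseteq P'$, the set $P$ would extend to $P'$.

As $P$ is closed, $P'=P$. This proves (P0). It also gives $K'=K_0$, so $\phi^n$ contains the identity on $K_0$ for all large $n$.

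**Step 2: (P1) for $j=0$.** Suppose that $\phi(d)\not\subseteq K_0$ for some $d\in K_0$. For large $n$, the morphism $\rho_{K_0}\phi^{n+1}\rho_{K_0}$ contains the identity on $K_0$ and also sends $d$ to 0. So $K_0\setminus\{d\}$ is a component. Minimality forces $d\in S\setminus P$, contradicting (P0).

**Step 3: (P1) at $j$ implies (P2) and (P3) at $j$.** By (P0), the local moves and $(\phi,\phi)$ are moves on $(K_j,P)$ whose second images lie in $P$. Together these images cover $P$.

Working backwards from the source of $\mu$, we therefore find for every $n$ a move $(\phi^n,\beta)$ on $(K_j,P)$, with $\beta$ single-valued, whose second image lies in $P$ and contains that source. Then $(\phi^{n+1},\beta\mu)$ is a move. For large $n$, (P1) makes $\beta\mu$ a $K_j$-morphism. It contains a pattern as required in (P2).

The first part of (P3) follows by applying (P2) to a local move or to $(\phi,\phi)$. For the second part, let a variable with intended value $d$ have value $d'\neq0$. Then $(\phi,d\mapsto d')$ is a move on $(K_j,\{d\})$. Precede it by a pattern producing $d$, and apply (P2).

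**Step 4: (P1) at $j+1$, for $j<l$.** Apply Lemma 5.6 with $U=K_j$. Its error term is below $\tau_j$, and the vertex and edge bags of level at most $j$ have sizes divisible by $\Lambda_j$. Counting modulo $\Lambda_j$ shows that every kernel bag of $N_j$ is active. In particular, none contains 0.

Let $X$ be $N_j$ or $E_j$, and put $F'=F_{j-1}$ or $F'=F_j$, respectively. Let $\varepsilon$ be the target size fixed before the bags of $X$. By (P0), (P3) and (C1), these bags contain only 0 and values of $F'$. The kernel bags of $K_j\cap F'$ are filled with values of $K_j\cap F'$.

Consequently, at most $\varepsilon$ variables in the bags of $X$ have nonzero values outside $X$. Also, each $Y\subseteq X$ occurs at most $s(Y)+\varepsilon$ times. So Lemma 5.7 applies, with $2\varepsilon$, to the map $d\mapsto\phi(d)\cap(X\cup\{0\})$.

Hence, for all large $n$, the morphism $\rho_{K_{j+1}}\phi^n$ contains $\rho_U$ for some $U$ with $K_j\cup N_j\subseteq U\subseteq K_{j+1}$. Minimality gives $U=K_{j+1}$.

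Finally, suppose that $\phi(d)\not\subseteq K_{j+1}$ for some $d\in K_{j+1}$. By (P1) at $j$, we have $d\notin K_j$. As in Step 2, some morphism contains the identity on $K_{j+1}$ and also sends $d$ to 0. Minimality forces $d\in N_j$. But this morphism is a $K_j$-morphism containing a pattern for $d$, so $d\in F_j$, a contradiction.

Steps 3 and 4 complete the induction on $j$. This proves Lemma 5.5, and with it Theorems 5.1 and 1.2. ∎

## 6 Examples

**Example 6.1.** Let $R=(\{0,1,2\}^2\times\{0,2\})\setminus\{(1,1,2)\}$. Bulatov and Marx [3] show directly that $\mathrm{CCSP}(\{R\})$ is FPT, while its closure under substitution of constants is W[1]-hard. So the classification of a language cannot be read off from that closure. Here a variable that can take 1 can also take 2, and the constant 2 cannot be forced.

**Example 6.2.** Let $R=(\{0,1\}^2\times\{0,2\})\setminus\{(1,1,2)\}$. The problem $\mathrm{OCSP}(\{R\})$ is FPT [3]. For $\mathrm{CCSP}(\{R\})$, let $\kappa$ count one 2 and let $\lambda$ count one 1. No valid class of type 0 or 1 has value 2, so the kernel must keep its value. Two copies of a class with value 1 then violate $R$. Thus (C4) fails and the problem is W[1]-hard.

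**Example 6.3.** The relation $\{(0,0),(1,0),(0,2)\}$ expresses Biclique. Take $\kappa=0$ and $\lambda=(1,1)$. The values 1 and 2 can be supplied only by classes of types 1 and 2, respectively. These classes must be adjacent for the profile to be valid. Hence (C4) fails, which shows why Lemma 5.11 needs a theorem at least as strong as the hardness of Biclique.
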